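\documentclass[english,aps,pra,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Quantum Noise Limits for Faraday Rotation from a Relaxing
and Precessing Electron Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A single spin that relaxes while it is probed by Faraday rotation
leaves the light in a mixed, non-Gaussian state of many modes. We show
that for a coherent probe this state is exactly a free-fermion state,
even in the presence of Larmor precession and photon loss. We use this
to find the smallest noise with which any measurement on the light can
determine the initial polarization, and hence the purity, of the spin.
The result holds at every probe strength and duration. For a spin that
flips at rate $\gamma$ and sends $\kappa$ detected photons per unit time
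into the crossed polarization, the least single-shot error is
$\frac12[1-\sqrt{\kappa/(\kappa+\gamma)}]$. We also obtain closed forms
for the quantum limits on measuring the relaxation rate and the Larmor
frequency from the spin noise.
\end{abstract}
\maketitle

\section{Introduction}

An electron spin in a quantum dot is useful as a qubit or a sensor only
if it can be read out. Faraday and Kerr rotation do this with
off-resonant light, and can follow the spin as it evolves. Both have
been observed for single spins\cite{berez,atature}. Microcavities have
since enlarged the rotation to several degrees\cite{arnold} and allowed
the noise of one spin to be recorded photon by photon\cite{gundin}.

Ma and Levy\cite{ma} calculated the noise of such a measurement. If the
spin is up with probability $\tau$ and rotates $N$ photons by
$\pm\theta$, the measured angle has variance
$1/(4N)+4\theta^{2}\tau(1-\tau)$. They proposed using the second,
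intrinsic, term to find the purity of the spin. Expressed as a
single-shot uncertainty in $\tau$, their formula reads
\begin{equation}
\Delta\tau^{2}=\tau(1-\tau)+\frac{1}{16N\theta^{2}}.\label{ml}
\end{equation}
It describes one particular detector, the balanced polarimeter, and a
spin that does not change during the measurement.

Real spins precess and relax, and the probe itself causes Raman
flips\cite{scalbert}. These effects are well understood for a given
detector. The photon statistics and back action are
known\cite{smirnov}, as is the best processing of a homodyne record of
a relaxing qubit\cite{wonham,gambetta}. The limit over \emph{all}
detectors is set by the quantum Fisher information (QFI) of the light,
and is harder to find. It can be calculated when everything the system
emits is collected\cite{gm,yhp}, or when the signal is a Gaussian
process\cite{ng,tsang}, as for a large spin ensemble. A single relaxing
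spin meets neither condition. For such sensors the available tools have
been bounds that are generally loose and, recently, numerical
tensor-network methods\cite{yang,khan}.

In this paper the problem is solved analytically. We map the scattered
light onto free fermions and obtain the exact optimum that replaces
Eq.~(\ref{ml}), given in Eqs.~(\ref{main}) and (\ref{Rcw}). The same
mapping gives the least single-shot error, Eq.~(\ref{hel}), a receiver
that attains it, and the limits of single-spin noise spectroscopy,
Eqs.~(\ref{rate}) and (\ref{closed}). To our knowledge none of these
was known for a relaxing spin. The underlying tools are established:
the Jordan--Wigner transformation along the time axis\cite{hp}, Gaussian
fermionic maps\cite{bravyi}, an auxiliary mode that absorbs linear
terms\cite{colpa}, and the logarithmic derivative of a fermionic
Gaussian state\cite{carollo}.

\section{Theoretical Model}

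The probe is a train of $n$ short, linearly polarized coherent pulses
travelling along $z$. Their spacing is $\epsilon$, the total time is
$T=n\epsilon$, and on average $N$ photons reach the receiver. Far from
resonance, a spin with $\sigma_{z}=\pm1$ rotates each pulse by
$\pm\theta$. The component along the incident polarization does not
depend on the spin. The crossed component is left in the coherent state
$|\pm\sqrt{\kappa\epsilon}\rangle$, where
\[
\kappa=(N/T)\sin^{2}\theta .
\]
These two states span a qubit. If $|0\rangle$ and $|1\rangle$ denote
their normalized sum and difference, then
\begin{gather*}
|\pm\sqrt{\kappa\epsilon}\rangle=\cos\phi\,|0\rangle\pm\sin\phi\,|1\rangle,\\
c\equiv\cos2\phi=e^{-2\kappa\epsilon},\qquad d\equiv\sin2\phi .
\end{gather*}
Let $X_{j},Y_{j},Z_{j}$ be the Pauli operators of this qubit for pulse
$j$. The scattering is reproduced exactly by starting the qubit in
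$|0\rangle$ and applying
\begin{equation}
U_{j}=\exp(-i\phi\,\sigma_{z}Y_{j}).
\end{equation}

Between pulses the spin precesses about a field along $x$ and relaxes:
\begin{equation}
\dot{\varrho}=-\frac{i\Omega}{2}[\sigma_{x},\varrho]
+\gamma(\sigma_{y}\varrho\sigma_{y}-\varrho)
+\gamma'(\sigma_{z}\varrho\sigma_{z}-\varrho).\label{me}
\end{equation}
We take $\Omega\ge0$ and write $\Gamma=\gamma+\gamma'$. In one interval
the pair $(\sigma_{z},\sigma_{y})^{\top}$ is multiplied by
\begin{equation}
D=e^{\epsilon J},\qquad
J=\begin{pmatrix}-2\gamma&\Omega\\-\Omega&-2\gamma'\end{pmatrix},
\end{equation}
and $\sigma_{x}$ is multiplied by $e^{-2\Gamma\epsilon}=\det D$. When
$\Omega=0$ the light sees only a random telegraph signal
$\sigma_{z}(t)$, so the model then covers any Markovian flip mechanism
with equal up and down rates $\gamma$.

Photon loss fits the same description. If crossed photons escape at
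rate $\kappa_{\ell}$, each pulse multiplies $\sigma_{x}$ and
$\sigma_{y}$ by a further factor $e^{-2\kappa_{\ell}\epsilon}$. This
replaces $D$ by $D\,\mathrm{diag}(1,e^{-2\kappa_{\ell}\epsilon})$, and
$\sigma_{x}$ is still multiplied by $\det D$. By a continuous probe we
mean the limit $\epsilon\to0$ at fixed rates. There, loss simply adds
$\kappa_{\ell}$ to $\gamma'$.

The spin starts in the state $\frac12(1+m\sigma_{z})$, which has
$m=2\tau-1$ and purity $(1+m^{2})/2$. The final state of the detected
light is linear in $m$, and we write it as
\[
\rho_{m}=\rho_{0}+m\rho'.
\]
The receiver may make any joint measurement on the $n$ pulses, but does
not act on the spin.

Let $\partial$ be the derivative with respect to one unknown parameter
$\lambda$, the others being known. The QFI is
$Q_{\lambda}=\Tr(L\,\partial\rho)$, where $L$ is a Hermitian solution
of $\partial\rho=\frac12\{L,\rho\}$. The least variance of a locally
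unbiased estimate from one run is $1/Q_{\lambda}$, and measuring $L$
attains it\cite{helstrom,bc}. Over many runs it is attained without
prior knowledge of $\lambda$ by first making a rough
estimate\cite{gill}.

\subsection{Fermion operators for the light}

It is convenient to add a fictitious qubit, labelled $0$, and to start
it and the spin in the state $\frac14(1+mX_{0}\sigma_{z})$. This qubit
and the light end in the state
\begin{equation}
\tilde{\rho}=\tfrac12(1\otimes\rho_{0}+mX_{0}\otimes\rho'),\label{ext}
\end{equation}
which contains $\rho_{\pm m}$ in the blocks $X_{0}=\pm1$. Conjugation by
$\sigma_{x}Z_{1}\cdots Z_{n}$ commutes with the dynamics and reverses
$m$. Applying $Z_{1}\cdots Z_{n}$ in the block $X_{0}=-1$ therefore
turns $\tilde{\rho}$ into $\frac12\otimes\rho_{m}$. So $\tilde{\rho}$
and $\rho_{m}$ have the same QFI for every parameter.

Define $A_{0}=X_{0}$, $B_{0}=-Y_{0}$ and, for $1\le j\le n$,
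\begin{align*}
A_{j}&=Z_{0}\cdots Z_{j-1}X_{j},& B_{j}&=Z_{0}\cdots Z_{j-1}Y_{j},\\
\zeta_{1}&=Z_{0}\cdots Z_{n}\sigma_{z},&\zeta_{2}&=Z_{0}\cdots Z_{n}\sigma_{y}.
\end{align*}
These are Majorana operators: they anticommute and square to one. A
state is Gaussian in them if its odd moments vanish and its even
moments obey Wick's theorem. The initial state is proportional to
\begin{equation}
(1-im\zeta_{1}B_{0})\prod_{j=1}^{n}(1-iA_{j}B_{j}),\label{init}
\end{equation}
and is thus Gaussian. Wick's theorem is preserved by any map that acts
on antisymmetrized products as a linear substitution of the
factors\cite{bravyi}. Both steps of the dynamics are of this kind.

First, $A_{j}\zeta_{1}=-i\sigma_{z}Y_{j}Z_{j+1}\cdots Z_{n}$. When pulse
$j$ arrives, all later pulses still have $Z=1$. Hence $U_{j}$ acts as
$\exp(\phi A_{j}\zeta_{1})$, which in the Heisenberg picture gives
\begin{equation}
A_{j}\to cA_{j}+d\zeta_{1},\qquad\zeta_{1}\to c\zeta_{1}-dA_{j}.\label{bs}
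\end{equation}
Second, every Majorana monomial is an operator on the qubits times one
of $1$, $\zeta_{1}$, $\zeta_{2}$ and $\zeta_{1}\zeta_{2}=-i\sigma_{x}$.
The evolution between pulses sends
\begin{equation}
\zeta\to D\zeta,\qquad\zeta_{1}\zeta_{2}\to(\det D)\,\zeta_{1}\zeta_{2},
\label{sub}
\end{equation}
where $\zeta=(\zeta_{1},\zeta_{2})^{\top}$. This is again a linear
substitution. Discarding the spin leaves the moments of the $A$'s and
$B$'s unchanged, so $\tilde{\rho}$ is a fermionic Gaussian state.

The state (\ref{init}) correlates the set
$\{A_{1},\dots,A_{n},\zeta_{1},\zeta_{2}\}$ only with the $B$'s, and the
substitutions act within that set. Hence $\tilde{\rho}$ is determined by
the real matrix
\[
M_{kj}=\langle-iA_{k}B_{j}\rangle,\qquad1\le k\le n,\quad0\le j\le n.
\]
Real unit combinations of the $A$'s, or of the $B$'s, square to one, so
$\|M\|\le1$.

To find $M$, put $e=(1,0)^{\top}$ and $C=\mathrm{diag}(c,1)$. For fixed
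$j$, let $w_{k}=\langle-i\zeta B_{j}\rangle$ just before pulse $k$. Then
$w_{1}=m\delta_{j0}e$, and Eqs.~(\ref{bs}) and (\ref{sub}) give
\[
M_{kj}=c\delta_{kj}+d\,e^{\top}w_{k},\qquad
w_{k+1}=D(Cw_{k}-d\delta_{kj}e).
\]
It follows that $M=(mv\;\;G)$, where the column $v$ and the lower
triangular $n\times n$ matrix $G$ are
\begin{equation}
\begin{aligned}
v_{k}&=d\,e^{\top}(DC)^{k-1}e,\qquad G_{kk}=c,\\
G_{kj}&=-d^{2}\,e^{\top}(DC)^{k-j-1}De\quad(k>j).
\end{aligned}\label{vG}
\end{equation}
These formulas specify the state of the light completely.

\subsection{Optimal observable}

The operator $L$ of a fermionic Gaussian state is
quadratic\cite{carollo}. We derive the form needed here in a way that
does not require full rank. For a real matrix $\Lambda$, try
\begin{equation}
L=\sum_{kj}\Lambda_{kj}(-iA_{k}B_{j}-M_{kj}).\label{L}
\end{equation}
We need $\partial\langle F\rangle=\frac12\langle\{L,F\}\rangle$ for every
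Majorana monomial $F$. By Wick's theorem, each side is a signed sum over
pairs of factors of $F$. Each term is the value of that side for the
pair, times the mean of the remaining factors. It is therefore enough to
check quadratic $F$. For two $A$'s or two $B$'s both sides vanish. The
covariance of $-iA_{k}B_{j}$ and $-iA_{k'}B_{j'}$ is
$\delta_{kk'}\delta_{jj'}-M_{kj'}M_{k'j}$, so the remaining condition is
\begin{equation}
\Lambda-\mathcal{T}\Lambda=\partial M,\qquad
\mathcal{T}\Lambda\equiv M\Lambda^{\top}M.\label{lyap}
\end{equation}
Whenever $\sum_{l}\mathcal{T}^{l}\partial M$ converges it solves
Eq.~(\ref{lyap}), and
\begin{equation}
Q_{\lambda}=\sum_{l\ge0}\Tr\bigl[(\partial M)^{\top}\mathcal{T}^{l}\partial M\bigr].
\label{series}
\end{equation}

\section{Results}

\subsection{Single-shot readout}

Take $\lambda=m$. Then $\partial M=ve_{0}^{\top}$, where $e_{0}$ is the
unit vector for column $0$. At $m=0$ we have $Me_{0}=0$, so
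$\Lambda=\partial M$ solves Eq.~(\ref{lyap}). This gives
$L=X_{0}\Theta$, with
\begin{equation}
\Theta=\sum_{k=1}^{n}v_{k}Z_{1}\cdots Z_{k-1}X_{k}.
\end{equation}
The terms of $\Theta$ anticommute, so $\Theta^{2}$ is the number
\[
V=\sum_{k}v_{k}^{2},
\]
and $Q_{m}=V$ at $m=0$. Comparison with Eq.~(\ref{ext}) shows that
\begin{equation}
\rho'=\tfrac12\{\Theta,\rho_{0}\}
=\sqrt{V}\,(P_{+}\rho_{0}P_{+}-P_{-}\rho_{0}P_{-}),\label{rhop}
\end{equation}
where $P_{\pm}$ project on the eigenvalues $\pm\sqrt{V}$ of $\Theta$.
Thus $\|\rho'\|_{1}=\sqrt{V}$. By Helstrom's theorem\cite{helstrom}, the
least probability of confusing the equally likely states
$\rho_{0}\pm\rho'$ is $\frac12(1-\|\rho'\|_{1})$. The least error in
deciding whether the spin started up or down is therefore
\begin{equation}
P_{\mathrm{err}}=\tfrac12\bigl(1-\sqrt{V}\bigr),\label{hel}
\end{equation}
and measuring $\Theta$ attains it.

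Equation (\ref{rhop}) also gives $\langle\Theta\rangle=mV$. So
$\Theta/V$ is an unbiased estimate of $m$ for all $m$, with variance
$1/V-m^{2}$. In terms of $\tau$,
\begin{equation}
\Delta\tau^{2}=\tau(1-\tau)+\frac{1-V}{4V}.\label{bin}
\end{equation}
This has the form of Eq.~(\ref{ml}) and is optimal at $\tau=\frac12$.

For a continuous probe, Eq.~(\ref{vG}) gives
$V=4\kappa\int_{0}^{T}u_{1}^{2}\,dt$, where $u(0)=e$ and
$\dot{u}=(J-2\kappa ee^{\top})u$. At zero field,
\begin{equation}
V=\frac{\kappa}{\kappa+\gamma}\bigl(1-e^{-4(\kappa+\gamma)T}\bigr).\label{V0}
\end{equation}
For $\Omega>0$ and $T=\infty$, let
$I_{ab}=\int_{0}^{\infty}u_{a}u_{b}\,dt$. Integrating the equations of
motion of $u_{a}u_{b}$ gives
\begin{gather*}
4(\kappa+\gamma)I_{11}-2\Omega I_{12}=1,\qquad
\Omega I_{12}=-2\gamma'I_{22},\\
2(\kappa+\Gamma)I_{12}=\Omega(I_{22}-I_{11}),
\end{gather*}
and hence
\begin{equation}
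V=\frac{\kappa}{\kappa+\Gamma}
\left[1+\frac{4\gamma'^{2}}{\Omega^{2}+4\gamma'(\kappa+\gamma)}\right].
\end{equation}

No joint operation on the pulses is needed to measure $\Theta$. Write
$\Theta=\Theta_{1}$, where $\Theta_{k}=v_{k}X_{k}+Z_{k}\Theta_{k+1}$ and
$\Theta_{n+1}=0$. The $\Theta_{k}$ commute, and each has a fixed
modulus. Once $\Theta_{k+1}$ is known to have the value $t$, one finds
$\Theta_{k}$ by measuring $v_{k}X_{k}+tZ_{k}$ on pulse $k$ alone. The
receiver therefore delays the pulses, reads them in reverse order, and
keeps one bit of memory. Each step separates two orthogonal states of
one optical mode. This can be done to any accuracy with linear optics,
coherent ancillas, photon counting and feedforward\cite{takeoka}. The
scheme extends Dolinar's receiver for two pure
states\cite{dolinar,acin} to the mixed states produced by a moving spin.

\subsection{Polarization and purity}

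We now find the optimum for $0<|m|<1$. Put $H=M^{\top}M$,
$\Pi=e_{0}e_{0}^{\top}$ and $\mu_{l}=e_{0}^{\top}H^{l}e_{0}$. Since
$m\,\partial M=M\Pi$, induction gives
\[
m\mathcal{T}^{2l}\partial M=MH^{l}\Pi H^{l},\quad
m\mathcal{T}^{2l+1}\partial M=MH^{l}\Pi H^{l+1}.
\]
Equation (\ref{series}) becomes
\begin{equation}
m^{2}Q_{m}=\sum_{l\ge0}(\mu_{l}\mu_{l+1}+\mu_{l+1}^{2}).\label{mom}
\end{equation}
Because $MM^{\top}=GG^{\top}+m^{2}vv^{\top}$, the Sherman--Morrison
formula gives the generating function
\begin{equation}
\begin{aligned}
\sum_{l\ge0}\mu_{l}z^{l}&=1+m^{2}z\,v^{\top}(1-zMM^{\top})^{-1}v\\
&=\frac{1}{1-m^{2}R(z)},
\end{aligned}\label{gen}
\end{equation}
where
\begin{equation}
R(z)=z\,v^{\top}(1-zGG^{\top})^{-1}v\label{R}
\end{equation}
does not depend on $m$.

The Taylor coefficients of $R$ are nonnegative. Their sum is at most
one, since Eq.~(\ref{gen}) with $m=1$ is finite for $0\le z<1$. Hence
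$\sum_{l}\mu_{l}\le1/(1-m^{2})$. Also $\mu_{l}$ is nonincreasing,
because $0\le H\le1$. Together these give
\begin{equation}
\mu_{l}\le\frac{1}{(l+1)(1-m^{2})}.\label{dom}
\end{equation}
In particular $e_{0}$ has no component in the eigenspace $H=1$, so the
series for $\Lambda$ converges geometrically.

Applying Parseval's identity to Eqs.~(\ref{mom}) and (\ref{gen}) gives
our main result. The least noise allowed by quantum mechanics is
$\Delta\tau^{2}=1/(4Q_{m})$, with
\begin{equation}
Q_{m}=\frac{1}{m^{2}}\left[\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}
\frac{1+\cos\varphi}{|1-m^{2}R(e^{i\varphi})|^{2}}-1\right].\label{main}
\end{equation}
It holds for any number and strength of pulses, any loss, and any
$\Omega$, $\gamma$ and $\gamma'$.

At zero field $R$ is elementary. With $r=e^{-2\gamma\epsilon}$, the
matrix $M$ for $n+1$ pulses and $m=1$ is
\[
\begin{pmatrix}d&c&0\\ crv&-drv&G\end{pmatrix},
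\]
where $v$ and $G$ refer to $n$ pulses. Multiply its first two columns
from the right by the orthogonal matrix
$\bigl(\begin{smallmatrix}d&c\\c&-d\end{smallmatrix}\bigr)$. This turns
it into the direct sum $1\oplus(rv\;\;G)$, and turns $e_{0}$ into
$(d,c,0,\dots)^{\top}$. Equation (\ref{gen}) then gives
\begin{equation}
\frac{1}{1-R_{n+1}}=\frac{d^{2}}{1-z}+\frac{c^{2}}{1-r^{2}R_{n}},
\qquad R_{0}=0.
\end{equation}
For $0\le z<1$ we have $0\le R_{n}\le z$, and the recursion is, up to
$O(\epsilon^{2})$ per step, the Euler scheme for
\begin{equation}
\frac{dR}{dT}=4\kappa\frac{(1-R)(z-R)}{1-z}-4\gamma R.\label{ric}
\end{equation}
The solution of this Riccati equation with $R=0$ at $T=0$ is
\begin{equation}
\begin{gathered}
R(z)=\frac{2\kappa z}
{\kappa(1+z)+\gamma(1-z)+W\coth\dfrac{2WT}{1-z}},\\
W^{2}=(1-z)\bigl[(\kappa+\gamma)^{2}-(\kappa-\gamma)^{2}z\bigr].
\end{gathered}\label{Rcw}
\end{equation}
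The functions $R_{n}$ are bounded by one on the unit disk. By Vitali's
theorem their convergence on $[0,1)$ implies that of each $\mu_{l}$, and
Eq.~(\ref{dom}) lets us take the limit inside the sum (\ref{mom}). So
Eq.~(\ref{main}) holds for a continuous probe with $R$ given by
Eq.~(\ref{Rcw}). The same argument covers $T\to\infty$, where the
hyperbolic cotangent is replaced by one and $W(0)>0$.

As a check, let $\gamma=0$. Then $R=Vz/[1-(1-V)z]$, and
Eq.~(\ref{main}) gives $Q_{m}=V/(1-m^{2})$. This is the familiar value
for a mixture of two pure states of squared overlap
$1-V=e^{-4N\sin^{2}\theta}$.

Relaxation changes the behavior near a pure state. Let $\gamma>0$,
$T=\infty$ and $p=1-m^{2}\to0$. The right side of Eq.~(\ref{ric}) now
vanishes. Hence $R=1$ only at $z=1$, and near that point
\[
1-R=\sqrt{\gamma(1-z)/\kappa}\,\bigl[1+O(|1-z|^{1/2})\bigr].
\]
Write $1-m^{2}R=p+m^{2}(1-R)$ and note that $\re(1-R)\ge0$. The range
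$|\varphi|<p^{2}$ contributes $O(1)$ to Eq.~(\ref{main}). Outside it the
integrand is $2\kappa/(\gamma|\varphi|)$, with relative error
$O(|\varphi|^{1/2}+p|\varphi|^{-1/2})$. Therefore
\begin{equation}
Q_{m}=\frac{4\kappa}{\pi\gamma}\ln\frac{1}{1-m^{2}}+O(1).\label{log}
\end{equation}
The least noise still vanishes as the initial state becomes pure, but
only logarithmically.

These limits can be compared with the best use of a balanced
polarimeter, again for $\Omega=0$ and $T=\infty$. For $\theta\ll1$ its
record is $2\sqrt{\kappa}\,\sigma_{z}(t)$ plus unit white noise. Let $x$
be the mean of the initial spin given the record, for a uniform prior.
The likelihood of the record is proportional to $1+mx$, so its Fisher
information is the average of $x^{2}/(1+mx)$ taken at $m=0$. By time
reversal, $x$ has the stationary distribution of Wonham's
filter\cite{wonham},
\[
dx=-2\gamma x\,dt+2\sqrt{\kappa}\,(1-x^{2})\,db,
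\]
where $b$ is a Wiener process. Its density is proportional to
$(1-x^{2})^{-2}\exp\{-\gamma/[2\kappa(1-x^{2})]\}$. The substitution
$x=\tanh(\xi/2)$ then gives, at $\tau=\frac12$,
\begin{equation}
\Delta\tau^{2}_{\mathrm{pol}}=\frac14+\frac{K_{0}}{2(K_{1}-K_{0})},
\end{equation}
with modified Bessel functions of argument $\gamma/(4\kappa)$.

For $\kappa\gg\gamma$ the second term is asymptotically
$(\gamma/8\kappa)\ln(\kappa/\gamma)$, whereas Eqs.~(\ref{bin}) and
(\ref{V0}) give $\gamma/(4\kappa)$. Moreover, the polarimeter's
information stays bounded as $|m|\to1$, because the density of $x$
vanishes faster than any power at $\pm1$, whereas Eq.~(\ref{log})
diverges. So even with optimal filtering, the noise that the polarimeter
adds to the intrinsic term exceeds the minimum by an unbounded factor.

\subsection{Relaxation rate and Larmor frequency}

In spin noise spectroscopy the spin is stationary, $m=0$, and $\lambda$
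is one of $\gamma$, $\gamma'$ and $\Omega$. We assume
$\gamma,\gamma'>0$, so that $\|D\|\le1-\mathrm{const}\times\epsilon$ for
small $\epsilon$. At $\Omega=0$ the rate $\gamma'$ drops out and may
vanish. We calculate the information per unit time,
\[
\mathcal{Q}_{\lambda}=\lim_{\epsilon\to0}\lim_{n\to\infty}Q_{\lambda}/T .
\]

The matrix $G$ is Toeplitz, with symbol
$g(z)=c-d^{2}z\,e^{\top}(1-zDC)^{-1}De$. Put $y=(1-zD)^{-1}e$ and
$f=e^{\top}y-1$. Since $C=1-(1-c)ee^{\top}$, the Sherman--Morrison
formula gives $g=c-d^{2}f/[1+(1-c)f]$. Equivalently,
\begin{equation}
g=\frac{1-\chi}{1+\chi},\qquad\chi=(2e^{\top}y-1)\tanh\kappa\epsilon .
\label{g}
\end{equation}
On the circle $z=e^{i\omega\epsilon}$, the identity $e=y-zDy$ gives
\begin{equation}
\re\chi=(|y|^{2}-|Dy|^{2})\tanh\kappa\epsilon>0,\label{pos}
\end{equation}
and so $\|G\|\le\max|g|<1$. After division by $n$, the series
(\ref{series}) therefore converges geometrically and uniformly in $n$.

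For Toeplitz matrices with absolutely summable coefficients, the
normalized trace of a fixed product tends to the mean of the product of
the symbols\cite{gray}. On symbols, $\mathcal{T}$ acts as
$\Lambda\mapsto g^{2}\bar{\Lambda}$. Summing the even and odd terms of
Eq.~(\ref{series}) separately gives
\begin{equation}
\mathcal{Q}_{\lambda}=\int\frac{d\omega}{2\pi}\,
\frac{|\partial g|^{2}+\re[(\bar{g}\,\partial g)^{2}]}{1-|g|^{4}},
\label{rate}
\end{equation}
where, before the limit $\epsilon\to0$, the range is
$|\omega|\le\pi/\epsilon$.

That limit may be taken under the integral. The integrand is nonnegative
and at most $|\partial g|^{2}/(1-|g|^{2})$, which by Eqs.~(\ref{g}) and
(\ref{pos}) is at most
\[
\frac{|\partial\chi|^{2}}{\re\chi}\le
\frac{4\kappa\epsilon\,\|\partial D\|^{2}}{1-\|D\|^{2}}\,
\|(1-zD)^{-1}\|^{2}.
\]
The first factor on the right is $O(\epsilon^{2})$. The least singular
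value of $1-zD$ is at least $1-\|D\|$. It is also at least
$(2\epsilon/\pi)\bigl||\omega|-\Omega\bigr|-O(\epsilon)$, because $D$ is
within $O(\epsilon)$ of a rotation by $\Omega\epsilon$. For small
$\epsilon$ the integrand is thus bounded by
\begin{equation}
\frac{\mathrm{const}}{\Gamma^{2}+(|\omega|-\Omega)^{2}},\label{maj}
\end{equation}
with a constant independent of $\Omega$. By dominated convergence,
Eq.~(\ref{rate}) holds on the whole real line, with
$g=(1-\chi)/(1+\chi)$ and
\begin{equation}
\chi(\omega)=\frac{2\kappa(2\gamma'-i\omega)}
{(2\gamma-i\omega)(2\gamma'-i\omega)+\Omega^{2}}.\label{chi}
\end{equation}

Two cases reduce to a single Lorentzian. For a well-resolved Larmor
line, put $\omega=\pm\Omega+\nu$ and let $\Omega\to\infty$, as the bound
(\ref{maj}) permits. Each of the two peaks has
$\chi=\kappa/(\Gamma-i\nu)$ and
$\partial_{\Omega}g=\pm i\partial_{\Gamma}g$. At zero field, the
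substitution $\omega=2\nu$ gives the same $\chi$ with $\gamma$ in place
of $\Gamma$, and the same overall factor of two. In both cases
Eq.~(\ref{rate}) becomes
\[
\frac{\kappa}{\Gamma}\int\frac{d\nu}{2\pi}\,
\frac{1\pm\re h^{2}}{\nu^{2}+q^{2}},\qquad
h=\frac{\Gamma-\kappa+i\nu}{\Gamma+\kappa-i\nu},
\]
where $q=\sqrt{\Gamma^{2}+\kappa^{2}}$. The upper sign is for the
relaxation rate and the lower sign for $\Omega$. The function $h$ is
bounded and analytic in the upper half plane, and
$h(iq)^{2}=(q-\Gamma)/(q+\Gamma)$. Closing the contour there gives
\begin{equation}
\mathcal{Q}_{\Gamma}=\frac{\kappa}{\Gamma(q+\Gamma)},\qquad
\mathcal{Q}_{\Omega}=\frac{\kappa}{q(q+\Gamma)}\label{closed}
\end{equation}
for the resolved line. For the flip rate at zero field it gives
\begin{equation}
\mathcal{Q}_{\gamma}=
\frac{\kappa}{\gamma\bigl(\gamma+\sqrt{\gamma^{2}+\kappa^{2}}\bigr)}.
\label{flip}
\end{equation}

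Equation (\ref{flip}) shows where a single spin departs from Gaussian
noise. For a Gaussian signal with the same photon spectrum
$S=\re\chi$, the quantum limit is\cite{ng,tsang}
\[
\int\frac{d\omega}{2\pi}\frac{(\partial\ln S)^{2}}{2+1/S}.
\]
Both expressions reduce to $\kappa/(2\gamma^{2})$ for a weak probe. For
a strong probe the Gaussian one grows as $\sqrt{\kappa/(2\gamma^{3})}$.
Equation (\ref{flip}) instead saturates at $1/\gamma$, the information
gained by counting every flip.

The frequency information has an optimal probe strength, because the
probe broadens the line. With $a=\Gamma/q$ one has
$\Gamma\mathcal{Q}_{\Omega}=a\sqrt{(1-a)/(1+a)}$, which is largest at
$a=(\sqrt5-1)/2$. If $\Gamma$ does not depend on the probe power, the
best choice is $\kappa\approx1.27\,\Gamma$, and it gives
$\mathcal{Q}_{\Omega}=a^{5/2}/\Gamma\approx0.300/\Gamma$.

Finally, consider imperfect collection. Suppose that a fraction $\eta$
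of the crossed photons, emitted at rate $\kappa_{0}$, is detected, and
let the intrinsic relaxation rates tend to zero. Then
$\kappa=\eta\kappa_{0}$ and $\Gamma=(1-\eta)\kappa_{0}$, so
\begin{equation}
\mathcal{Q}_{\Omega}(\eta)=\frac{\eta}{\kappa_{0}\,s(s+1-\eta)},\qquad
s=\sqrt{\eta^{2}+(1-\eta)^{2}}.
\end{equation}
At $\eta=1$ this agrees with the lossless theory\cite{gm}, which gives
the integrated autocorrelation of $\sigma_{x}$, namely
$\int e^{-2\kappa_{0}|t|}dt=1/\kappa_{0}$. Yang \emph{et
al.}\cite{yang} found numerically that the information about the drive
strength of a two-level emitter is at most $\eta$ times its lossless
value. They asked whether this holds for nonlinear sensors in general.
It fails for the present sensor, in which $\Omega$ is the drive
strength: half of the photons carry a fraction $2-\sqrt2\approx0.586$ of
the information.

\section{Conclusion}

The light that a relaxing, precessing spin scatters out of a coherent
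probe is a free-fermion state. From this we obtained the exact least
noise in measuring the spin's initial polarization, the least
single-shot error, and the quantum limits for its relaxation rate and
Larmor frequency. For a long measurement of an unpolarized spin at zero
field, the smallest possible addition to the intrinsic noise
$\tau(1-\tau)$ is $\gamma/(4\kappa)$.

The solution rests on the form of Eq.~(\ref{me}). It does not cover
unequal up and down flip rates or, at nonzero field, fluctuations of the
Larmor frequency such as hyperfine broadening. Nonclassical probes and
feedback on the spin are also outside its scope. We gave an optical
receiver for the single-shot limit and for $\tau=\frac12$. The other
limits are attained by the collective observable (\ref{L}), for which a
simple optical realization remains to be found.

\end{document}
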